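\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sM}{\mathcal{M}}
\newcommand{\MX}{\mathcal{M}_{\mathrm{D}^{\mathrm{b}}(X)}}
\newcommand{\Mab}{\mathcal{M}^{[a,b]}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Dc}{\mathrm{D}_{\mathrm{coh}}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\QC}{QCoh}
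\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\pscoh}{PsCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}

\title{The exact range of geometricity for the moduli stack of the bounded derived category.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a geometric derived stack, almost of finite type over a derived G-ring with a dualizing module. We show that Lowrey's moduli stack $\MX$ is locally geometric if and only if $X$ is formally proper, and that it is then locally almost of finite type. We do not assume $X$ projective, flat or separated. The truncation of $\MX$ has representable diagonal exactly when $X$ has finite coherent cohomology, and this suffices for a motivic Hall algebra. For stacks with linearly reductive charts, the only further obstruction to geometricity is the lifting of finite \'etale covers. This obstruction occurs for smooth toric stacks, and no algorithm can decide when it does.
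\end{abstract}

\section{Introduction}

A moduli space for the objects of a derived category has to record their negative Ext groups and their obstruction theory, so it is a higher derived stack. For a smooth proper scheme such a space was constructed by To\"en and Vaqui\'e \cite{TV}. On a singular scheme the bounded derived category is larger than the category of perfect complexes, and a different notion of family is needed. For a geometric derived stack $X$ over a simplicial ring $k$, Lowrey \cite{Lowrey} defined a stack $\MX$ whose $A$-points are the pseudo-coherent complexes on $X[A]=X\times_k\spec A$ of finite Tor-amplitude over $A$. He proved that $\MX$ is locally geometric and locally almost of finite type when $X$ is a flat projective derived scheme. He left open the problem of finding the class of $X$ for which this holds. Here we determine that class among stacks almost of finite type, over the bases to which the Artin--Lurie criterion applies.

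Several sufficient conditions are known for parts of $\MX$. Lieblich \cite{Lieblich} treated complexes without negative Ext groups on flat proper morphisms. Lim \cite{Lim} proved Grothendieck's existence theorem for relatively perfect complexes on flat proper stacks. The closest work is that of Halpern-Leistner and Preygel \cite{HLP}. They introduced formal properness and proved that the derived stack of coherent \emph{sheaves} on a flat, formally proper algebraic stack is algebraic. In the other direction, the Hilbert functor of a non-separated scheme is not algebraic \cite{LS,HR}. Separatedness cannot be the dividing line in general, since stacks such as $[\mA^1/\mG_m]$ are formally proper.

Two conditions on $X$ will be used. We call $X$ \emph{cohomologically proper} if $H^i(X,F)$ is a finite $\pi_0k$-module for all $i$ and all coherent sheaves $F$. We call $X$ \emph{formally proper} if
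\[
\pscoh(X[A])\longrightarrow \varprojlim_n \pscoh(X[A/I^n])
\]
is an equivalence for every discrete Noetherian $k$-algebra $A$ that is complete along an ideal $I$. For algebraic stacks this agrees with the definition in \cite{HLP}; see Remark \ref{agree}. Our main result is the following.

\begin{theorem}\label{main}
Let $k$ be a derived G-ring with a dualizing module, and let $X$ be a geometric derived stack almost of finite type over $k$. The following are equivalent.
\begin{enumerate}
\item $\MX$ is locally geometric and locally almost of finite type.
\item The underived stack $t_0\MX$ is locally geometric.
\item The derived stack $\sM^{[0,0]}\subset\MX$ of flat families of coherent sheaves is geometric and locally almost of finite type.
\item $X$ is formally proper.
\end{enumerate}
Moreover, $t_0\MX$ has representable diagonal if and only if $X$ is cohomologically proper.
\end{theorem}
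\noindent The base may be any simplicial ring almost of finite presentation over a field, over $\mZ$, or over a complete local Noetherian ring. The stack $X$ may be a higher stack, and it need not be flat, separated or of finite cohomological dimension. The theorem applies to all proper algebraic stacks and to the non-separated examples of \cite{HLP}, such as $[W/G]$ with $W$ projective over a field and $G$ linearly reductive acting linearly. A cohomologically proper algebraic space is proper (see \cite[\S2]{AHL}), so for algebraic spaces the four conditions say that $X$ is proper. Corollary \ref{anybase} carries the sufficiency to arbitrary base rings and contains Lowrey's theorem.

Sufficiency is proved with the Artin--Lurie criterion, as was foreseen in \cite{Lowrey}. Necessity takes more work. Geometricity speaks only about relatively perfect families and gives algebraization only over complete \emph{local} rings, whereas formal properness concerns all pseudo-coherent complexes and all ideals. We pass from one to the other by blowing up the base.

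Formal properness is hard to check, and one would like to replace it by finiteness of cohomology. The stack $B\mG_a$ in characteristic zero shows that unipotent stabilizers can prevent this \cite{HLP}. Call a stack \emph{linearly fundamental} if it has the form $[\spec C/\mathrm{GL}_n]$ and its global sections functor is exact on quasi-coherent sheaves \cite{AHR}. For stacks with such charts exactly one further obstruction remains.

\begin{theorem}\label{covers}
In Theorem \ref{main}, suppose that $t_0X$ is an algebraic stack admitting an affine \'etale surjection from a linearly fundamental stack. Then $\MX$ is locally geometric if and only if $X$ is cohomologically proper and the following holds.
\begin{itemize}
\item[(E)] For every complete discrete valuation ring $R$ over $k$ and every finite morphism $Y\to t_0X[R]$, each finite \'etale cover of the special fiber of $Y$ extends to $Y$.
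\end{itemize}
\end{theorem}
\noindent Over a field, the hypothesis holds when $t_0X$ has affine diagonal and its closed points have linearly reductive stabilizers \cite{AHR}. Condition (E) is not automatic, and it cannot be replaced by any effective test.

\begin{theorem}\label{toric}
Let $k$ be any field. To each non-empty finite simplicial complex $\Sigma$ we attach an explicit smooth toric stack $X=X_\Sigma$ over $k$, with affine diagonal, such that:
\begin{enumerate}
\item $X$ is cohomologically proper if and only if $\widetilde H^\ast(\Sigma;k)=0$;
\item $\MX$ is locally geometric if and only if $\widetilde H^\ast(\Sigma;k)=0$ and $\pi_1(\Sigma)$ has no non-trivial finite quotient.
\end{enumerate}
No algorithm decides from $\Sigma$ whether $\MX$ is locally geometric, even when $X$ is known to be cohomologically proper.
\end{theorem}
\noindent Failures of formal GAGA caused by a non-separated diagonal appear in \cite{GZB}. The form of Theorem \ref{toric} recalls the theorem of Bestvina and Brady on finiteness properties of groups \cite{BB}. Its last assertion rests on a theorem of Bridson and Wilton \cite{BW}.

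The Hall algebra of \cite{Lowrey} needs only the weaker of our two conditions.

\begin{theorem}\label{hall}
If $X$ is as in Theorem \ref{main} and is cohomologically proper, then $X$ has a motivic derived Hall algebra $\sH(\MX)$.
\end{theorem}

Two things are not done here. We prove no converse over a general base ring. We also have no analog of Theorem \ref{covers} for arbitrary stabilizers, where its statement is false (Remark \ref{Ga}).

\subsection{Attributions}
The use of a dualizing complex in Lemma \ref{corep} follows Lurie \cite{thesis} and Hall \cite{Hall}. Related forms of Proposition \ref{basechange} are in \cite[Proposition 2.4.7]{HLP} and \cite{HallLi}. That formal properness implies cohomological properness is due to \cite{HLP}. Versions of Lemmas \ref{criterion}--\ref{projective} appear in \cite{HLP,AHL}, and the d\'evissage in them goes back to Grothendieck. We include proofs in the generality we need.

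\subsection{Notation}
Complexes are graded cohomologically, and a \emph{sheaf} is an object of the heart of $\QC$. Rings are discrete unless they are called simplicial, with the exception of $k$. For a discrete $k$-algebra $A$ we put $X_A=t_0X[A]$. For an underived stack $Y$ over a scheme, $Y_A$ is the underived base change. We abbreviate $\MX$ to $\sM$. Unless stated otherwise, $k$ and $X$ are as in Theorem \ref{main}.

\section{The language of derived moduli.}

We use the $D^-$-stacks of \cite{HAGII}. A stack is \emph{geometric} if it is $n$-geometric for some $n$, and \emph{locally geometric} if it is a union of geometric Zariski open substacks. A derived G-ring is a Noetherian simplicial commutative ring whose $\pi_0$ is a G-ring. Since $k$ has a dualizing module, every finitely generated $\pi_0k$-algebra has a dualizing complex.

A geometric stack is \emph{Noetherian} if it has a smooth hypercover by spectra of Noetherian simplicial rings. It is \emph{almost of finite type} if these rings can be taken almost of finite presentation over $k$. On a Noetherian stack the pseudo-coherent complexes are the objects of $\Dc^-$. We use three standard facts about such stacks.
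\begin{itemize}
\item Cohomology commutes with filtered colimits of uniformly bounded below complexes, and with flat base change.
\item If $E\in\Dc^-$ and $F\in\Dc^+$, then $R\sHom(E,F)$ lies in $\Dc^+$ and commutes with flat pullback. Hence the $\Ext^i(E,F)$ are finite modules if the stack is cohomologically proper.
\item A quasi-coherent sheaf $F$ is the union of its coherent subsheaves. Indeed, for an affine atlas $p$ one takes the subsheaves $F\cap p_\ast N$ with $N\subset p^\ast F$ coherent.
\end{itemize}

A stack $\sN$ is \emph{nilcomplete} if $\sN(A)\cong\varprojlim\sN(\tau_{\le n}A)$ for every simplicial ring $A$. It is \emph{homogeneous} if $\sN(A\times_BC)\cong\sN(A)\times_{\sN(B)}\sN(C)$ whenever $A\to B$ is a square-zero extension of simplicial rings. In that case, for $x\in\sN(A)$, let $T_x(M)$ be the fiber of $\sN(A\oplus M)\to\sN(A)$ over $x$, and put $D^i_x(M)=\pi_{n-i}T_x(M[n])$ for $n\gg0$.

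\begin{theorem}[Lurie \cite{thesis}, in the form of Pridham {\cite{Pridham}, \cite[\S2.1]{Pridham2}}]\label{artin}
Let $\sN$ be a nilcomplete stack over $k$ whose values on discrete rings are $n$-truncated for a fixed $n$. Then $\sN$ is geometric and locally almost of finite type if and only if:
\begin{enumerate}
\item $\sN$ is homogeneous;
\item $\sN$ commutes with filtered colimits of discrete rings;
\item for $A$ finitely generated over $\pi_0k$ and $x\in\sN(A)$, the functors $D^i_x$ on discrete modules commute with filtered colimits and \'etale base change, and each $D^i_x(A)$ is a finite $A$-module;
\item $\sN(A)\cong\varprojlim\sN(A/\fm^r)$ for every complete local Noetherian $\pi_0k$-algebra $(A,\fm)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem C.0.9]{HAGII}, \cite[\S3.2]{thesis}}]\label{easy}
Over any simplicial ring, a homogeneous nilcomplete stack with a cotangent complex and with geometric truncation is geometric. It is locally almost of finite presentation if its truncation is locally of finite presentation and its cotangent complex is pseudo-coherent.
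\end{theorem}

A Noetherian stack $Y$ is \emph{complete} along an ideal if $\pscoh(Y)\to\pscoh(\widehat Y)$ is an equivalence. Thus $X$ is formally proper when $X[A]$ is complete along $I$ for all $(A,I)$ as in the introduction. The facts we need about completeness are proved in the appendix, which is independent of \S\S\ref{stack}--\ref{hallsection}.

\section{The moduli stack of relatively perfect complexes.}\label{stack}

For a simplicial $k$-algebra $A$, let $\Mab(A)$ be the space of pseudo-coherent $F$ on $X[A]$ such that $F\otimes_AM\in\QC^{[a,b]}$ for every discrete $A$-module $M$. Then $\sM=\bigcup\Mab$. The results of this section need no properness.

\begin{lemma}\label{infinitesimal}
Let $k$ be any simplicial ring and $X$ any geometric stack over it. Then $\Mab$ is a homogeneous nilcomplete stack, its values on discrete rings are $(b-a+1)$-truncated, and
\[
T_F(M)\cong\Map_{X[A]}(F,F\otimes_AM[1]).
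\]
\end{lemma}
\begin{proof}
Both conditions on $F$ are local for the flat topology, so $\Mab$ is a stack \cite[\S4]{Lowrey}. Homogeneity and nilcompleteness can be checked on affine charts of $X$. There they hold for pseudo-coherent modules by \cite[16.2.0.2, 16.2.3.1, 19.2.1.5, 2.7.3.2]{SAG}. It remains to see that Tor-amplitude is detected along any map $A\to A'$ that is surjective on $\pi_0$ with nilpotent kernel. This holds because a discrete $A$-module is then a finite extension of discrete $A'$-modules.

If $A$ is discrete then $F\in\QC^{[a,b]}$, so $\Ext^{-i}(F,F)=0$ for $i>b-a$. This gives the truncatedness. Finally, homogeneity identifies $T_F(M)$ with the loop space of $T_F(M[1])$. That is the space of automorphisms of $F\otimes_A(A\oplus M[1])$ lifting the identity of $F$, which is $\Map(F,F\otimes_AM[1])$.
\end{proof}

\begin{lemma}\label{limits}
$\Mab$ commutes with filtered colimits of discrete rings.
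\end{lemma}
\begin{proof}
We may take $[a,b]=[-m,0]$. It is enough to treat a ring $A$ written as the union of its finitely generated subalgebras $A_\lambda$. Let $\mathcal C(A)\subset\QC^{[-m,0]}(X[A])$ consist of the objects that are locally $\tau^{\ge-m}$ of a connective perfect complex, with transition functors $\tau^{\ge-m}(-\otimes_AA')$. For affine $X$ the functor $\mathcal C$ commutes with filtered colimits \cite[\S4.5.1]{SAG}. The same follows in general, since for $(m+1)$-categories descent along a hypercover is computed by a finite limit.

On discrete rings $\sM^{[-m,0]}$ is a union of components of the underlying space of $\mathcal C$, compatibly with base change. So we need only descend each $F\in\sM^{[-m,0]}(A)$. Write $F=\tau^{\ge-m}(F_\lambda\otimes A)$ with $F_\lambda\in\mathcal C(A_\lambda)$. Embed an affine atlas of $X$ in an affine space. There $F_\lambda$ is represented by a complex $L$ of finite free $A_\lambda[x_1,\dots,x_d]$-modules in degrees $\le0$. Put $N=\coker(L^{-m-1}\to L^{-m})$. For an $A_\lambda$-algebra $A'$, the complex $\tau^{\ge-m}(L\otimes A')$ has Tor-amplitude $[-m,0]$ over $A'$ exactly when the ordinary base change of $N$ is $A'$-flat. This holds for $A'=A$, hence for some $A'=A_\mu$ by \cite[IV, 11.2.6]{EGA}. Then $\tau^{\ge-m}(F_\lambda\otimes A_\mu)$ is a point of $\sM^{[-m,0]}(A_\mu)$ inducing $F$.
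\end{proof}

\section{Finiteness of cohomology}

\subsection{Corepresentability}

\begin{lemma}\label{corep}
Suppose $X$ is cohomologically proper and $A$ is finitely generated over $\pi_0k$. Then $X_A$ is cohomologically proper over $A$. For $E,F\in\sM(A)$ there is a pseudo-coherent $A$-module $Q$ with
\[
\RHom_{X[A]}(E,F\otimes_AM)\cong\RHom_A(Q,M),
\]
naturally in the discrete $A$-module $M$.
\end{lemma}
\begin{proof}
The first assertion passes to quotient rings, so it is enough to pass from $A$ to $A[t]$. View a coherent sheaf on $X_{A[t]}$ as a sheaf $G$ on $X_A$ with an endomorphism $\theta$. Choose a coherent $G_0\subset G$ generating $G$ under $\theta$, and put $G_n=\sum_{j\le n}\theta^jG_0$. The surjections $\theta:G_n/G_{n-1}\to G_{n+1}/G_n$ are eventually bijective. So for large $n$ the complex $t-\theta:G_{n-1}[t]\to G_n[t]$ is quasi-isomorphic to its colimit over $n$, which resolves $G$. The cohomology modules $H^i(X_A,G_n)[t]$ of its terms are finite over $A[t]$.

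For the second assertion, write $T(M)$ for the left side. Let $\omega$ be a dualizing complex of $A$, and put $D=\RHom_A(-,\omega)$. For $N\in\Dc^-(A)$ the natural map
\[
F\otimes_ADN\longrightarrow R\sHom(\sO\otimes_AN,F\otimes_A\omega)
\]
is an equivalence. Indeed, it is one for perfect $N$, and there is a constant $c$ such that both sides carry $\Dc^{\le-n}$ into $\QC^{\ge n-c}$. Thus $T(DN)\cong\RHom_A(N,T(\omega))$. By the first assertion $T(\omega)\in\Dc^+(A)$, so $T(\omega)=DQ$ with $Q\in\Dc^-(A)$. Hence $T(DN)\cong\RHom_A(Q,DN)$. Taking $N=DM$ proves the claim for finite $M$, and both sides commute with filtered colimits of discrete modules.
\end{proof}

\subsection{From flat families to all sheaves}

\begin{proposition}\label{basechange}
The following are equivalent.
\begin{enumerate}
\item $X$ is cohomologically proper.
\item For every Noetherian $A$ and all $E,F\in\sM^{[0,0]}(A)$, the $A$-modules $\Ext^i_{X[A]}(E,F)$ are finite.
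\item $X_A$ is cohomologically proper over $A$ for every Noetherian $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (3) implies (1). Assume (1). By Lemma \ref{limits}, $E$ and $F$ are defined over a finitely generated $A_0\subset A$. By Lemma \ref{corep}, $\RHom(E,F)\cong\RHom_{A_0}(Q,A)$ with $Q$ pseudo-coherent. This gives (2).

Assume (2), and fix $A$. By Noetherian induction we may suppose that (3) holds for all proper quotients of $A$. If $ab=0$ with $a,b\ne0$, the sequence $0\to aF\to F\to F/aF\to0$ finishes the proof. So let $A$ be a domain. We have $H^i(X_A,F)=\Ext^i_{X[A]}(\tau^{\ge-i}\sO,F)$. It therefore suffices to show that $\Ext^\ast_{X[A]}(E,F)$ is degreewise finite for arbitrary coherent sheaves $E$ and $F$.

Apply the flattening theorem \cite[I, 5.2.2]{RG} on an atlas of $X_A$. It gives a projective birational $Z\to\spec A$ such that the strict transforms $E',F'$ are flat over $Z$. Let $g:X\times_kZ\to X[A]$ be the projection. By (2) the relative Ext sheaves of $E'$ and $F'$ are coherent on $Z$. Hence the $\Ext^i(E',F')$ are finite over $A$.

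Call a complex on $X\times_kZ$ or $X[A]$ \emph{torsion} if each cohomology sheaf is coherent and killed by a non-zero element of $A$. A torsion sheaf has finite cohomology, by the induction hypothesis and the Leray spectral sequence for $g$. If one of $P\in\Dc^-$ and $P'\in\Dc^+$ is torsion then so is $R\sHom(P,P')$, and so the $\Ext^i(P,P')$ are finite. The cofiber of $g^\ast E\to E'$ is torsion. Hence $\Ext^i(g^\ast E,F')=\Ext^i(E,Rg_\ast F')$ is finite for all $i$. The cofiber of $F\to Rg_\ast F'$ is torsion as well, and the result follows.
\end{proof}

\section{Geometricity of $\MX$}

In this section we prove Theorem \ref{main}. That (1) implies (2) is clear.

\subsection{The diagonal}

For $E,F\in\sM(A)$, let $\mV_{E,F}$ be the underived stack $B\mapsto\Map_{X[A]}(E,F\otimes_AB)$ on $A$-algebras.

\begin{proposition}\label{diagonal}
The diagonal of $t_0\sM$ is representable if and only if $X$ is cohomologically proper. In that case, for finitely generated $A$, the stack $\mV_{E,F}$ has the form $B\mapsto\Map_A(Q,B)$ with $Q$ perfect, and it is geometric and strongly of finite type.
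\end{proposition}
\begin{proof}
Suppose $X$ is cohomologically proper. By Lemma \ref{limits} it suffices to consider $E,F\in\sM(A)$ with $A$ finitely generated. Lemma \ref{corep} gives $\mV_{E,F}(B)=\Map_A(Q,B)$ with $Q$ pseudo-coherent. As $B$ is discrete, we may replace $Q$ by a perfect approximation. Such a stack is geometric and strongly of finite type \cite[3.9]{TV}.

We claim that the equivalences form an open substack of $\mV_{E,F}$. Take a $B$-point with $B$ finitely generated, and let $Z\subset X_B$ be the reduced support of its cofiber. By Nakayama's lemma the map becomes an equivalence over $B'$ exactly when $Z_{B'}$ is empty. Suppose the fiber of $Z$ over $s\in\spec B$ is empty. Lemma \ref{functions}(2), applied over the completed local ring $\widehat B_s$, gives $\Gamma(Z,\sO)\otimes_B\widehat B_s=0$. Since $\Gamma(Z,\sO)$ is a finite $B$-module, $Z$ is empty over a neighborhood of $s$. This proves the claim.

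Conversely, suppose the diagonal is representable. Let $A$ be Noetherian, let $E,F\in\sM^{[0,0]}(A)$, and put $G=E\oplus F[i]$. The underived stack of automorphisms of $G$ is geometric. It commutes with filtered colimits by Lemma \ref{limits}, so it is locally of finite type. Hence $\pi_0$ of its tangent space along the identity section is a finite $A$-module. This module is $\Ext^0(G,G)$, and it contains $\Ext^i(E,F)$ as a summand. Now apply Proposition \ref{basechange}.
\end{proof}

\subsection{Sufficiency}

\begin{proposition}\label{sufficient}
If $X$ is formally proper then it is cohomologically proper. Each $\Mab$ is then a Zariski open substack of $\sM$ that is geometric and locally almost of finite type.
\end{proposition}
\begin{proof}
Let $F$ be a coherent sheaf and $H=H^i(X,F)$. Completeness over $(\pi_0k)[[t]]$ shows that $H\otimes(\pi_0k)[[t]]\to H[[t]]$ is bijective. The coefficients of a series in the image lie in a finite submodule of $H$. So $H$ has no strictly increasing sequence of submodules, and $X$ is cohomologically proper.

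We check the conditions of Theorem \ref{artin}. The first two are Lemmas \ref{infinitesimal} and \ref{limits}. The functor $D^i_F(M)=\Ext^{i+1}(F,F\otimes_AM)$ equals $\Ext^{i+1}_A(Q,M)$ with $Q$ pseudo-coherent, by Lemma \ref{corep}. This gives the third.

For the fourth, formal properness reduces us to the following claim: if $F\in\pscoh(X[A])$ and $F\otimes_AA/\fm\in\QC^{[a,b]}$, then $F\otimes_AM\in\QC^{[a,b]}$ for every finite $A$-module $M$. We induct on $\dim M$, and may assume $M=A/\mathfrak p$ with $\mathfrak p\ne\fm$. Choose $x\in\fm\setminus\mathfrak p$ and $i\notin[a,b]$. Then
\[
\sH^i(F\otimes M)/x\subset\sH^i(F\otimes M/xM)=0.
\]
So the completion of $\sH^i(F\otimes M)$ vanishes. Since $X[A]$ is complete, the sheaf itself vanishes.

Finally, for $[a,b]\subset[a',b']$ the map $\Mab\to\sM^{[a',b']}$ is a monomorphism of geometric stacks, locally almost of finite type. It is \'etale by the formula for $T_F$, so it is an open immersion.
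\end{proof}

Thus (4) implies (1) and (3).

\subsection{Necessity}

\begin{proposition}
Each of the conditions (2) and (3) of Theorem \ref{main} implies that $X$ is formally proper.
\end{proposition}
\begin{proof}
We first show that $X$ is cohomologically proper. Under (2) this is Proposition \ref{diagonal}. Under (3), let $A$ be Noetherian, let $E,F\in\sM^{[0,0]}(A)$, and put $G=E\oplus F$. The cotangent complex $\mathbb L$ of $\sM^{[0,0]}$ at $G$ is pseudo-coherent, and $\Ext^{i+1}(G,G)=\Ext^i_A(\mathbb L,A)$ by Lemma \ref{infinitesimal}. So Proposition \ref{basechange}(2) holds. In both cases $X_A$ is cohomologically proper for every Noetherian $A$.

Next let $R$ be a complete discrete valuation ring with uniformizer $\varpi$, and let $\fF$ be a non-zero formal sheaf on $X_R$. If $\varpi$ has a kernel on $\fF$, that kernel is a non-zero algebraic subsheaf. Otherwise the sheaves $\fF/\varpi^n$ define a point of $\varprojlim\sM^{[0,0]}(R/\varpi^n)$. Under (2) this system lies in a single geometric open substack of $t_0\sM$, which is locally of finite type by Lemma \ref{limits}. So in both cases Theorem \ref{artin}(4) gives $F\in\sM(R)$ with $\widehat F\cong\fF$, and $\fF$ is the completion of $\sH^0(F)$. By Lemmas \ref{criterion} and \ref{functions}, $X_R$ is complete.

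Proposition \ref{local} now shows that $X_A$ is complete along $I$ for every $I$-adically complete Noetherian $A$. By Lemma \ref{criterion} so is $X[A]$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Arbitrary base rings}

\begin{corollary}\label{anybase}
Let $k'$ be any simplicial commutative ring and $X'$ a geometric stack over it. Suppose there are $k$ and $X$ as in Theorem \ref{main}, with $X$ formally proper, and a map $k\to\pi_0k'$ such that $X'[\pi_0k']\cong X[\pi_0k']$. Then $\sM_{\mathrm D^{\mathrm b}(X')}$ is locally geometric and locally almost of finite presentation over $k'$.
\end{corollary}
\begin{proof}
The moduli stacks of $X$ and $X'$ agree on simplicial $\pi_0k'$-algebras. By Lemma \ref{infinitesimal} and Theorem \ref{easy}, it remains to construct a pseudo-coherent cotangent complex. Fix a point $F$ over a simplicial $k'$-algebra $A$. For a simplicial $A$-algebra $B$, consider the functor $M\mapsto\Map(F,F\otimes_AM[1])$ on connective $B$-modules. A pseudo-coherent module $Q_B$ corepresenting it is unique if it exists, and then its base change to any $B'$ is $Q_{B'}$.

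Put $A_n=\tau_{\le n}A$. By Theorem \ref{main}, $Q_{A_0}$ exists. Suppose $Q_{A_n}$ exists, and write $A_{n+1}=A_n\times_BA_n$ with $B=A_n\oplus\pi_{n+1}(A)[n+2]$. Both base changes of $Q_{A_n}$ to $B$ are $Q_B$, so they glue to a pseudo-coherent $A_{n+1}$-module \cite[16.2.0.2, 16.2.3.1]{SAG}. This module is $Q_{A_{n+1}}$, because every connective $A_{n+1}$-module is the fiber product of its base changes. Finally $\varprojlim Q_{A_n}$ is $Q_A$, because the functor takes $M$ to the limit of its values on the modules $M\otimes_AA_n$.
\end{proof}

Let $X'$ be a flat derived scheme over $k'$ whose truncation is projective and finitely presented. Then $X'[\pi_0k']=t_0X'$ descends to a flat projective scheme over a finitely generated ring \cite[IV, 8.10.5, 11.2.6]{EGA}. So the corollary contains the main theorem of \cite{Lowrey}.

\section{The obstruction to an atlas.}

All stacks in this section are underived algebraic stacks. We write $R$ for a complete discrete valuation ring, $K$ for its fraction field, and $Y_0$ for the special fiber of a stack $Y$ of finite type over $R$. Completeness is taken along $Y_0$.

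\subsection{Nerves}

\begin{lemma}\label{basic}
Let $Y$ be of finite type over $R$.
\begin{enumerate}
\item If $Y$ is connected and cohomologically proper, then $Y_0$ is connected.
\item If $Y$ is complete, then every finite \'etale cover of $Y_0$ extends to $Y$.
\item If $Y$ is linearly fundamental and $\Gamma(Y,\sO)$ is finite over $R$, then $Y$ is cohomologically proper and complete.
\end{enumerate}
\end{lemma}
\begin{proof}
{\it 1)} Idempotents lift uniquely from $Y_0$ to $\widehat Y$, and then to $Y$ by Lemma \ref{functions}(2).

{\it 2)} The cover lifts uniquely to a finite \'etale algebra on $\widehat Y$. This is the completion of a coherent algebra on $Y$. The closed substack over which that algebra is not \'etale has zero completion, so it is empty.

{\it 3)} Higher cohomology vanishes, and global sections of coherent sheaves are finite \cite[Theorem 4.16]{Alper}. If $\fF\neq0$ is a formal sheaf, some vector bundle $V$ on $Y$ surjects onto $\fF|_{Y_0}$. As $\Hom(V,-)$ is exact, this map lifts to $\widehat V\to\fF$. Apply Lemmas \ref{criterion} and \ref{functions}.
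\end{proof}

\begin{proposition}\label{nerve}
Let $Y$ be normal, integral and cohomologically proper over $R$. Suppose $Y$ has an open substack $\eta$ that is a gerbe over a finite extension $K'$ of $K$. Let $U_1,\dots,U_r$ be open substacks that meet $Y_0$ and cover it, and suppose that all their intersections (including the $U_i$ themselves) are linearly fundamental. Let $N$ be the nerve of the induced cover of $Y_0$.
\begin{enumerate}
\item If every finite \'etale cover of $Y_0$ extends to $Y$, then $\pi_1(N)$ has no non-trivial finite quotient.
\item If $\pi_1(N)$ has no non-trivial finite quotient, and all closed substacks of $Y$ other than $Y$ are complete, then $Y$ is complete.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $U$ be an intersection that meets $Y_0$. The ring $\Gamma(U,\sO)$ is an $R$-subalgebra of $K'$, is integrally closed in $K'$, and is not $K'$. So it is the valuation ring of $K'$, which is finite over $R$. By Lemma \ref{basic}, $U$ is cohomologically proper and complete, and $U_0$ is connected. The same lemma shows that $Y_0$, and hence $N$, is connected.

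{\it 1)} A connected covering of $N$ of degree $d$ is given by a cocycle with values in the symmetric group. Using it to glue trivial covers of the $(U_i)_0$, we get a connected finite \'etale cover of $Y_0$. Extend it to $\widetilde Y\to Y$. Every component of $\widetilde Y$ surjects onto $Y$, so $\widetilde Y$ is connected. It is normal, hence irreducible. Therefore $\widetilde Y\times_YU_1$ is connected. It is also cohomologically proper, so its special fiber is connected. That fiber consists of $d$ copies of $(U_1)_0$, so $d=1$.

{\it 2)} We check condition (b) of Lemma \ref{criterion}. Let $\fF\ne0$ be a formal sheaf and let $F_i$ be its algebraization on $U_i$. Let $J$ be the ideal of the reduced complement of $\eta$. If every $F_i$ vanishes on $\eta$, then a power of $J$ kills $\fF$, and $\fF$ is algebraic by hypothesis. Otherwise choose a coherent sheaf $P$ on $Y$ such that the finite-dimensional $K$-vector spaces
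\[
L_i=\Hom_\eta(P|_\eta,F_i|_\eta)
\]
are not all zero.

When $U_i\cap U_j$ meets $Y_0$, its completeness gives an isomorphism $F_i\cong F_j$ over it. These isomorphisms satisfy the cocycle condition on each triple intersection that meets $Y_0$. Since $\eta$ lies in every $U_i$, the $L_i$ form a local system on $N$. Its monodromy group is a finitely generated linear group, so it is residually finite by Malcev's theorem \cite{Malcev}. By hypothesis it is then trivial. Choose a non-zero section $(s_i)$ of the local system.

For large $n$, each $s_i$ extends to a map $J^nP|_{U_i}\to F_i$. On an overlap that meets $Y_0$, the difference of two extensions is killed by a power of $J$. So after increasing $n$ they agree on all such overlaps. Their completions glue to a non-zero map $\widehat{J^nP}\to\fF$.
\end{proof}

\subsection{Proof of Theorem \ref{covers}}

If $X$ is formally proper, then it is cohomologically proper, and (E) holds by Lemmas \ref{projective} and \ref{basic}(2).

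Conversely, assume that $X$ is cohomologically proper and satisfies (E). We show that every $Y$ finite over some $X_R$ is complete. By Proposition \ref{local} this makes $X$ formally proper. Note that $Y$ is cohomologically proper after any Noetherian base change, by Proposition \ref{basechange}.

If $Y_K$ is empty there is nothing to prove. Otherwise we induct on $\dim Y_K$, for all $R$ at once. This dimension is bounded below, because the stabilizers of $X$ have bounded dimension. By Lemma \ref{projective} we may assume that $Y$ is normal and integral. All closed substacks other than $Y$ are then complete by induction. A dense open $\eta\subset Y_K$ is a gerbe over an integral affine $K$-scheme $Q$ of finite type \cite[Tag 06RC]{Stacks}.

Suppose $\dim Q>0$. Choose a dominant map $Q\to\mP^1_K$, and let $Y'\subset Y\times_R\mP^1_R$ be the closure of the graph of $\eta\to\mP^1_K$. Let $\spec R'\to\mP^1_R$ be a map from a complete discrete valuation ring such that $R\to R'$ is local and injective. The stack $Y'\times_{\mP^1_R}\spec R'$ is finite over $X_{R'}$. Its generic fiber is a fiber of the flat map $Y'_K\to\mP^1_K$, so it is empty or has dimension $\dim Y_K-1$. Hence this stack is complete. Proposition \ref{local}, with $S=Z=\mP^1_R$, shows that $Y'$ is complete. By Lemma \ref{projective} so is $Y$.

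Suppose $\dim Q=0$. A stack that is affine over a linearly fundamental stack is linearly fundamental. So there is an affine \'etale surjection $U\to Y$ with $U$ linearly fundamental. It is finite over $\eta$. Choose a connected finite \'etale $\eta'\to\eta$ over which it splits completely. By Lemma \ref{projective} we may replace $Y$ by its normalization in $\eta'$, which is finite over $Y$.

Now each connected component $U_i$ of $U$ is normal, hence irreducible, and so $U_i\to Y$ is an isomorphism over $\eta$. The complement of the diagonal in $U_i\times_YU_i$ is \'etale over $Y$ and does not meet $\eta$, so it is empty. Thus $U_i\to Y$ is an affine open immersion, and all intersections of the $U_i$ are linearly fundamental. Discard the $U_i$ that miss $Y_0$. The two parts of Proposition \ref{nerve} show that $Y$ is complete. \qed

\begin{remark}\label{Ga}
In characteristic zero, $B\mG_a$ is cohomologically proper. It satisfies (E), because $[\spec R'/\mG_a]$ and $\spec R'$ have the same finite \'etale covers. It is not formally proper, because the formal family of characters $x\mapsto e^{tx}$ is not algebraic \cite[\S1]{HLP}. So the hypothesis on charts in Theorem \ref{covers} cannot be dropped.
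\end{remark}

\subsection{The stacks $X_\Sigma$}

Let $k$ be a field, and let $\Sigma$ have vertices $1,\dots,n$. Let $W\subset\spec k[x_0,\dots,x_n]$ be the open set on which $\{j\mid x_j=0\}$ is empty, equal to $\{0\}$, or a simplex of $\Sigma$. Let $\mG_m^n$ scale $x_1,\dots,x_n$ independently, and scale $x_0$ by the product of its coordinates. Define
\[
X=X_\Sigma=[W/\mG_m^n],\qquad t=x_1\cdots x_n/x_0:\ X\longrightarrow\mP^1.
\]
The map $t$ is an isomorphism away from $0\in\mP^1$. Over $\mA^1$ the stack is $[W'/T]$, where $W'\subset\mA^n$ is the locus $x_0=1$ and $T$ is the kernel of the product map $\mG_m^n\to\mG_m$. For a non-empty simplex $\sigma$, the locus where $x_j\ne0$ for all $j\notin\sigma$ is
\[
U_\sigma=[\mA^\sigma/\ker(\mG_m^\sigma\to\mG_m)],\qquad t=\prod_{j\in\sigma}x_j .
\]

\begin{proof}[Proof of Theorem \ref{toric}]
{\it 1)} For $a\in\mZ^n$, let $\Sigma_a$ be the full subcomplex on the vertices $j$ with $a_j<0$. The part of $H^i(W',\sO)$ of weight $a$ is $\widetilde H^{i-1}(\Sigma_a;k)$ \cite[Theorem 9.1.3]{CLS}. So the line bundle on $[W'/T]$ attached to $a$ has $i$th cohomology
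\[
\bigoplus_{m\in\mZ}\widetilde H^{i-1}(\Sigma_{a+(m,\dots,m)};k).
\]
Multiplication by $t$ raises $m$ by one, and is bijective for $m\gg0$. For $m\ll0$ the summand is $\widetilde H^{i-1}(\Sigma;k)$. So these $k[t]$-modules are all finite if $\widetilde H^\ast(\Sigma;k)=0$. By the syzygy theorem, every coherent sheaf on $[W'/T]$ has a finite resolution by summands of finite sums of these line bundles. Hence $Rt_\ast$ preserves coherence, and $X$ is cohomologically proper.

If instead $\widetilde H^{i-1}(\Sigma;k)\ne0$, then $i\geq1$, and $R^it_\ast\sO$ is an infinite-dimensional sheaf supported at $0$. The group $H^i(X,\sO)$ surjects onto its sections, so $X$ is not cohomologically proper.

{\it 2)} By (1) and Theorem \ref{main} we may assume $\widetilde H^\ast(\Sigma;k)=0$. For a map $\spec R\to\mP^1$ put $Y=X\times_{\mP^1}\spec R$. This is a closed substack of $X_R$, so it is cohomologically proper. If the closed point does not map to $0$, then $Y=\spec R$. Otherwise $t$ lies in the maximal ideal of $R$. The base changes of the $U_\sigma$ are then linearly fundamental with ring of functions $R$, so they are complete. There are two cases.

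If $t=0$ in $R$, these opens cover $Y$, and each non-empty intersection of them is again one of them. So $Y$ is complete, by gluing.

If $t\ne0$, then $Y_K=\spec K$. The hypersurface $\prod_{j\in\sigma}x_j=t$ is regular in codimension one, so $Y$ is normal and integral. A family of the $U_\sigma$ meets in $Y_0$ exactly when the simplices have a common vertex. By the nerve theorem, the nerve $N$ is homotopy equivalent to $\Sigma$. Closed substacks other than $Y$ are supported on $Y_0$, so they are complete. By Proposition \ref{nerve} and Lemma \ref{basic}(2), $Y$ is complete if and only if $\pi_1(\Sigma)$ has no non-trivial finite quotient.

If $X$ is formally proper then $Y$ is complete for $R=k[[t]]$, so the condition on $\pi_1(\Sigma)$ holds. If that condition holds then every $Y$ is complete. Proposition \ref{local}, with $S=\mP^1_k$ and $Z=\mP^1_A$, then shows that $X$ is formally proper. Now apply Theorem \ref{main}.

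{\it Undecidability.} Bridson and Wilton \cite{BW} proved that no algorithm decides whether a finitely presented group $G$ has a non-trivial finite quotient. We reduce that problem to ours. One can compute the abelianization of $G$, and if it is non-trivial then $G$ has such a quotient. So assume $G$ is perfect.

The universal central extension of $G$ is finitely presented and has $H_1=H_2=0$. By \cite{Kervaire} it is the fundamental group of a homology sphere of dimension at least $5$. Deleting an open top-dimensional simplex, we get a finite complex $\Sigma$ with $\widetilde H_\ast(\Sigma;\mZ)=0$, such that $G$ is the quotient of $\pi_1(\Sigma)$ by finitely many central elements. These properties have finite certificates: a homology computation, derivations of the commutation relations, and a sequence of Tietze moves. So an exhaustive search finds some $\Sigma$ that has them.

A non-trivial finite quotient of $\pi_1(\Sigma)$ is perfect, so its quotient by its center is a non-trivial finite quotient of $G$. Conversely, every quotient of $G$ is a quotient of $\pi_1(\Sigma)$. Thus $X=X_\Sigma$ is cohomologically proper, and $\MX$ is locally geometric exactly when $G$ has no non-trivial finite quotient.
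\end{proof}

For example, let $\Sigma$ be the Poincar\'e homology sphere with an open $3$-simplex deleted. Over every field, each $\Mab$ then satisfies the first three conditions of Theorem \ref{artin}, and $t_0\sM$ has representable diagonal. Yet $\sM$ is not locally geometric.

\section{The motivic Hall algebra.}\label{hallsection}

We work with underived stacks and follow \cite[\S3.3]{overview} and \cite[\S6]{Lowrey}. A geometric stack is \emph{special} if it is strongly of finite type and, at each field-valued point, its homotopy sheaves $\pi_i$ for $i\ge1$ are affine group schemes of finite type, unipotent for $i\ge2$. Let $\sH(\sM)$ be the abelian group generated by the equivalence classes $[Y\to t_0\sM]$ with $Y$ special, modulo the relations $[Y]=[Z]+[Y\setminus Z]$ for closed $Z\subset Y$. This definition does not use an atlas of $\sM$.

\begin{proof}[Proof of Theorem \ref{hall}]
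Let $\mathcal E$ be the stack of morphisms $F_1\to F_2$ between objects of $t_0\sM$. The fiber of $(\mathrm{source},\cofib):\mathcal E\to t_0\sM\times t_0\sM$ over $(F,G)$ is $\mV_{G,F[1]}$. Given special stacks $Y_1,Y_2$ over $t_0\sM$, let $Y\to Y_1\times Y_2$ be the base change of this map. By Proposition \ref{diagonal}, $Y$ is geometric and strongly of finite type. Its fibers over fields are finite products of stacks $K(\mG_a,j)$ with $j\ge0$. By the long exact homotopy sequence, $\pi_i(Y)$ is an extension of a closed subgroup of $\pi_i(Y_1\times Y_2)$ by a quotient of a vector group. So $Y$ is special.

Put $[Y_1]\ast[Y_2]=[Y]$, where $Y$ maps to $t_0\sM$ by the target $F_2$. The relations are preserved by base change, so the product is well defined. Both bracketings of a triple product are represented by the stack of diagrams $F_1\to F_2\to F_3$ together with lifts of $F_1$, $\cofib(F_1\to F_2)$ and $\cofib(F_2\to F_3)$ to $Y_1$, $Y_2$ and $Y_3$. So the product is associative. Its unit is the class of the zero object.
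\end{proof}

\appendix
\section{Key properties of formal completions}

Let $Y$ be a Noetherian geometric stack and $\sI\subset\pi_0\sO_Y$ an ideal. We recall the description of the completion $\widehat Y$ from \cite[\S2.1]{HLP}; it follows from the affine case by descent. The category $\pscoh(\widehat Y)$ is the limit of the categories $\pscoh(\widehat B)$ over the smooth charts $\spec B\to Y$. It has a left complete t-structure for which completion is t-exact. Its heart $\Coh(\widehat Y)$ is a Noetherian abelian category that depends only on $t_0Y$. For $Y=X[A]$ and $I\subset A$ we have $\pscoh(\widehat Y)=\varprojlim\pscoh(X[A/I^n])$.

We call objects of $\Coh(\widehat Y)$ \emph{formal sheaves}. A formal sheaf is \emph{algebraic} if it is the completion of a coherent sheaf. For instance, formal sheaves killed by a power of $\sI$ are algebraic.

\begin{lemma}\label{criterion}
$Y$ is complete along $\sI$ if and only if
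\begin{itemize}
\item[(a)] $H^i(Y,F)\cong H^i(\widehat Y,\widehat F)$ for all $i$ and all coherent sheaves $F$, and
\item[(b)] every non-zero formal sheaf receives a non-zero map from an algebraic one.
\end{itemize}
In particular, completeness depends only on $t_0Y$. Under (a) alone, algebraic sheaves are closed under kernels, cokernels and extensions.
\end{lemma}
\begin{proof}
Necessity is clear. Assume (a). Applying it to $R\sHom(E,F)$ gives $\RHom(E,F)\cong\RHom(\widehat E,\widehat F)$ for pseudo-coherent $E$ and bounded coherent $F$. The same follows for pseudo-coherent $F$ by passing to the limit over its truncations. So completion is fully faithful, and the last assertion follows.

Assume (b) as well. Let $\fF$ be a formal sheaf and $\widehat G\subset\fF$ a maximal algebraic subsheaf. If $\widehat G\ne\fF$, choose a non-zero map $\phi:\widehat P\to\fF/\widehat G$. Its image cannot be algebraic, since the preimage in $\fF$ would contradict maximality. If $\fF$ is contained in an algebraic sheaf $\widehat F$, however, the image of $\phi$ is the image of $\widehat P\to\widehat F/\widehat G$, which is algebraic. So subsheaves of algebraic sheaves are algebraic, and hence so are quotients. But then the image of $\phi$ is algebraic for every $\fF$. Thus all formal sheaves are algebraic.

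By full faithfulness, all bounded objects of $\pscoh(\widehat Y)$ are completions. For a general object, the algebraizations of its truncations form a Postnikov tower, whose limit algebraizes it.
\end{proof}

From now on all stacks, fiber products and sheaf operations are underived.

\begin{lemma}\label{functions}
Let $A$ be Noetherian and $I$-adically complete. Let $Y$ be of finite type and cohomologically proper over $A$, and let $\fF\in\Coh(\widehat Y)$.
\begin{enumerate}
\item Each $H^i(\widehat Y,\fF)$ is a finite $A$-module.
\item Condition (a) of Lemma \ref{criterion} holds.
\item If $A'$ is a flat, Noetherian, $I$-adically complete $A$-algebra, then $H^i(\widehat Y,\fF)\otimes_AA'\cong H^i(\widehat{Y_{A'}},\fF_{A'})$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use derived completeness and its Nakayama lemma \cite[Tag 091N]{Stacks}. Let $I=(a_1,\dots,a_r)$, and let $K_j$ be the Koszul complex on $a_1,\dots,a_j$. The complex $C=R\Gamma(\widehat Y,\fF)$ is a limit of complete modules, so it is derived complete. The cohomology sheaves of $\fF\otimes K_r$ are killed by $I$, so they are coherent sheaves on $Y$. Hence $C\otimes K_r$ has finite cohomology modules.

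Suppose $C\otimes K_j$ has finite cohomology modules, and put $H=H^i(C\otimes K_{j-1})$. Then $H/a_jH\subset H^i(C\otimes K_j)$ is finite. Choose $A^s\to H$ surjective modulo $a_j$. The cokernel is derived complete and $a_j$-divisible, so it is zero. Descending induction on $j$ gives (1).

In (2) and (3) we compare two derived complete complexes, so we may first tensor with $K_r$. This reduces us to sheaves killed by $I$. For these, (2) is trivial and (3) is flat base change.
\end{proof}

\begin{lemma}\label{projective}
With $A$ and $Y$ as in Lemma \ref{functions}, let $g:Y'\to Y$ be projective, for instance finite. If $Y$ is complete then so is $Y'$. If $g$ is surjective, the converse holds.
\end{lemma}
\begin{proof}
Both stacks are cohomologically proper, so both satisfy (a). On a chart $\spec B\to Y$, Grothendieck's existence theorem identifies formal sheaves on $Y'$ with coherent sheaves on $Y'\times_Y\spec\widehat B$. This defines $g_\ast$ on formal sheaves, compatibly with completion. For a formal sheaf $\fF$ on $Y'$ and $m\gg0$, the map $(g^\ast g_\ast\fF(m))(-m)\to\fF$ is surjective. Its source is algebraic if $Y$ is complete. This gives (b) for $Y'$.

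For the converse, Noetherian induction lets us assume that every formal sheaf on $Y$ killed by a non-zero ideal is algebraic. If $J_1J_2=0$ for non-zero ideals $J_1,J_2$, then any $\fF$ is an extension of the algebraic sheaves $\fF/J_1\fF$ and $J_1\fF$. Otherwise $Y$ is reduced, and $g$ is faithfully flat away from the zero locus of some non-zero ideal $J$. Checking over the rings $\widehat B$, we see that for every $\fF$ a power of $J$ kills the kernel of $\fF\to g_\ast g^\ast\fF$. So this kernel is algebraic. The target is algebraic because $Y'$ is complete.

Let $\mathfrak C$ be the cokernel of this map, and let $\mathfrak G$ be the kernel of the composite $g_\ast g^\ast\fF\to\mathfrak C\to g_\ast g^\ast\mathfrak C$. Then $\mathfrak G$ is algebraic. The map $\fF\to\mathfrak G$ has kernel $\ker(\fF\to g_\ast g^\ast\fF)$ and cokernel $\ker(\mathfrak C\to g_\ast g^\ast\mathfrak C)$, both of which are algebraic. So $\fF$ is algebraic.
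\end{proof}

\begin{proposition}\label{local}
Let $Y$ be a geometric stack of finite type over a separated Noetherian scheme $S$. Assume $Y_A$ is cohomologically proper for every Noetherian $\spec A\to S$. Let $Z$ be a Noetherian stack over $S$ that is complete along $\sI$. Suppose $Y_R$ is complete for every complete discrete valuation ring $R$ and every map $\spec R\to Z$ with $0\ne\sI R\ne R$. Then $Y_Z=Y\times_SZ$ is complete along $\sI$.
\end{proposition}
\begin{proof}
Let $f:Y_Z\to Z$ be the projection and $\fF$ a formal sheaf on $Y_Z$. Apply Lemma \ref{functions} over the completed charts of $Z$. It shows that the cohomology modules of $\fF$ over these charts define formal sheaves $R^if_\ast\fF$ on $Z$, and that $R^if_\ast$ commutes with completion. So (a) for $Z$ implies (a) for $Y_Z$, by the Leray spectral sequence. For (b) we use the following observation.
\begin{itemize}
\item[$(\ast)$] Let $B$ be an $\sI$-adically complete Noetherian ring, flat over a completed chart of $Z$. If $Y_B$ is complete and $\fF_B\ne0$, then $\fF$ receives a non-zero map from an algebraic sheaf.
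\end{itemize}
Indeed, $\fF_B$ is the completion of some $G\ne0$. The map $Y_B\to Y$ is affine, so the pushforward of $G$ contains a non-zero coherent sheaf $P$. By Lemma \ref{functions}(3), the formal sheaf $\mathfrak H=f_\ast\sHom(\widehat{P_Z},\fF)$ satisfies $\mathfrak H\otimes B=\Hom(P_B,G)\ne0$. It is algebraic because $Z$ is complete. The evaluation map $f^\ast\mathfrak H\otimes\widehat{P_Z}\to\fF$ is non-zero, which proves $(\ast)$.

Applying $(\ast)$ to the completed charts themselves, we reduce to $Z=\spec A$, with $A$ complete along $I$. By Noetherian induction we may assume the result for all proper quotients of $A$. By Lemma \ref{projective} we may then assume that $A$ is a domain. We may also assume $I\ne0$. Let $Z'$ be the blow-up of $I$. It is complete, and by Lemma \ref{projective} it suffices to prove (b) for $f':Y_{Z'}\to Z'$.

Let $B$ be the completed local ring of $Z'$ at a generic point of the exceptional divisor. It has dimension one, and $IB$ is primary to its maximal ideal. The normalization of $B_{\mathrm{red}}$ is finite over $B$. It is a product of complete discrete valuation rings $R$ with $0\ne IR\ne R$. So $Y_B$ is complete, by the hypothesis and Lemma \ref{projective}.

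Now let $\fF\ne0$ be a formal sheaf on $Y_{Z'}$. Suppose some non-zero $a\in A$ has a non-zero kernel on $\fF$. That kernel lives on a stack projective over $Y_{A/a}$, so it is algebraic, and we are done. Otherwise $f'_\ast\sHom(\fF,\fF)$ is the completion of a non-zero coherent sheaf $H$ on $Z'$ without $A$-torsion. As $Z'$ is birational to $\spec A$, the support of $H$ is all of $Z'$. So $\Hom(\fF_B,\fF_B)=H\otimes B\ne0$, and $(\ast)$ applies over $Z'$.
\end{proof}

\begin{remark}\label{agree}
In \cite{HLP} formal properness is tested against all complete pairs of Noetherian derived algebraic stacks. By Proposition \ref{sufficient}, Proposition \ref{basechange}, Proposition \ref{local} and Lemma \ref{criterion}, this gives the same notion as ours.
\end{remark}

\end{document}
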